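\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\G}{\mathcal G(\Sigma)}
\newcommand{\GEL}{\mathcal{GEL}(\Sigma)}
\newcommand{\SEL}{\mathcal{GEL}_{\mathrm{sep}}(\Sigma)}
\newcommand{\MCG}{\mathrm{MCG}(\Sigma)}
\newcommand{\U}{\mathcal U}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\CCto}{\xrightarrow{CC}}
\setlist[enumerate]{label=(\arabic*)}

\title{A short proof of the boundary embedding theorem\\ for the grand arc graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abbott, Bar-Natan and Vadnere that grand ending laminations embed densely in the Gromov boundary of the grand arc graph. The proof applies to all minimal laminations, compact or not, that separate the grand splitting. We also show that this condition is necessary and not always automatic. We thus obtain the original statement on every surface where it is true, and a corrected statement on all the others.
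\end{abstract}

\section{Introduction}

The boundary of a hyperbolic graph of arcs or curves can often be described by geodesic laminations. On a finite-type surface, Klarreich identified the boundary of the curve graph with the space of ending laminations \cite{Klar}; see also \cite{Ham}. Pho-On used unicorn paths to reprove this, together with Schleimer's analogue for the arc graph \cite{PhoOn}.

On an infinite-type surface $\Sigma$, one replacement for these graphs is the \textit{grand arc graph} $\G$ of Bar-Natan and Verberne \cite{BNV}. The maximal ends of $\Sigma$ are partitioned by the \textit{grand splitting} $\mathcal S(\Sigma)$, whose elements we call \textit{classes}, and an arc is \textit{grand} if it joins two different classes. The graph is hyperbolic when $3\le|\mathcal S(\Sigma)|<\infty$. For such surfaces, the main theorem of Abbott, Bar-Natan and Vadnere \cite[Theorem~1.1]{ABV} asserts that the space $\GEL$ of \textit{grand ending laminations} embeds equivariantly in $\partial\G$ with dense image. This is the space of minimal laminations that meet every grand arc,\footnote{In \cite{ABV} the condition is that the support of the lamination be a witness. It is restated in the present form in Lemma~5.2(4) there.} with the coarse Chabauty topology.

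In \cite[Section~2.2]{ABV}, meeting every grand arc is treated as equivalent to separating the classes. For non-compact sets the two conditions must be distinguished. Let $\hS$ be the end compactification of $\Sigma$. Call a lamination $L$ \textit{separating} if no continuum (compact connected set) in $\hS\setminus L$ meets two classes. The closure of a grand arc is a continuum, so the separating minimal laminations form a subspace $\SEL\subseteq\GEL$.

\begin{thm}\label{thm:main}
Suppose that $\Sigma$ has infinite type and $3\le|\mathcal S(\Sigma)|<\infty$. Then there is an $\MCG$-equivariant homeomorphism $F$ from $\SEL$ onto a dense subset of $\partial\G$. A sequence of grand arcs converges to $F(L)$ if and only if it coarse Chabauty converges to $L$.
\end{thm}

The domain of $F$ cannot be enlarged.

\begin{thm}\label{thm:sharp}
Let $\Sigma$ be as above.
\begin{enumerate}
\item A grand ending lamination that accumulates on no non-maximal end is separating. In particular, $\SEL=\GEL$ if every non-maximal end is a puncture.
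\item If an invariant subspace of $\GEL$ properly contains $\SEL$, then it admits no equivariant continuous injection into $\partial\G$.
\item There is a surface $\Sigma$ with $|\mathcal S(\Sigma)|=3$ and $\SEL\ne\GEL$.
\end{enumerate}
\end{thm}

So \cite[Theorem~1.1]{ABV}, read literally, is false for some surfaces. For every surface on which it is true, the two spaces coincide, and Theorem~\ref{thm:main} proves it in full. Theorem~\ref{thm:sharp} plays no part in the proof of Theorem~\ref{thm:main}.

Our approach is to study all sequences of grand arcs converging to $L$ at once. Convergence to $L$ is detected by the absence of crossings in the limit. It therefore survives bounded perturbation in $\G$ and surgery, and so passes to points on geodesics of $\G$. This gives the last sentence of Theorem~\ref{thm:main}, from which continuity in both directions, injectivity and equivariance follow in a few lines. The image is dense because the action on $\G$ is cobounded.

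\subsection{Comparison with earlier work}

The proof in \cite{ABV} adapts that of Pho-On, and builds a particular quasi-path of bicorn arcs towards each lamination. It uses a Baire category argument to choose a leaf, and angle estimates for the continuity of $F^{-1}$. For density it uses a bounded geodesic image theorem, prescribed arc graphs, and the finite-type boundary theorem. None of these is needed here, and no result of \cite{ABV} enters our proofs. Separation is used implicitly in Lemmas~5.10 and~5.14 of that paper, which together assert that a limit of grand arcs cannot be disjoint from $L$.

Several of our ingredients are borrowed. Lemma~\ref{lem:bounded} is the argument of Kobayashi \cite{Kob} and Luo (see \cite{MM}) that the curve graph is unbounded; it is also used in \cite{PhoOn,ABV}. The arcs in Lemma~\ref{lem:exist} are the bicorns of \cite{ABV}. Describing $F$ by convergent sequences, and deducing equivariance from this, is modelled on the finite-type case \cite{Ham,PhoOn}. Our density argument is the usual proof that a group acts minimally on its limit set.

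\paragraph*{Organization of the paper.} Section~\ref{sec:background} fixes conventions, and Section~\ref{sec:unicorn} recalls, with proof, a known property of unicorn arcs. Section~\ref{sec:lam} studies convergence to a lamination, and Section~\ref{sec:boundary} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in Appendix~\ref{sec:appendix}.

\section{Background}\label{sec:background}

\subsection{Surfaces and grand arcs}

Throughout, $\Sigma$ is connected, orientable, without boundary, and as in Theorem~\ref{thm:main}. The space $\hS=\Sigma\cup E(\Sigma)$ is compact and metrisable. The classes are disjoint closed sets of ends, and homeomorphisms permute them. A grand arc is a properly embedded line whose two ends lie in different classes. The graph $\G$ has the isotopy classes of grand arcs as vertices, with edges given by disjointness. It is connected and hyperbolic \cite[Theorem~1.1]{BNV}. We write $d$ for its metric, and fix a base vertex $o$.

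As in \cite{ABV}, we give $\Sigma$ a complete Nielsen-convex hyperbolic metric. Two geodesics or segments \textit{cross} if they meet transversely at an interior point. A non-empty geodesic lamination is \textit{minimal} if each of its leaves is dense in it. We use three standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:straight} A grand arc is isotopic to a unique geodesic, and corresponding lifts to $\mathbb H^2$ have the same ideal endpoints \cite[Lemma~2.1]{BFT}. So disjoint grand arcs have disjoint or equal geodesic representatives. We identify vertices of $\G$ with geodesics.
\item\label{F:action} A lift of a homeomorphism of $\Sigma$ induces a homeomorphism of the space of geodesics of $\mathbb H^2$ \cite[Theorem~3.6]{Saric}. This defines the action of $\MCG$ on laminations, and $\varphi(L)$ is the image of $L$ under some representative of $\varphi$ \cite[Proposition~3.3]{BFT}. In particular $\SEL$ is invariant.
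\item\label{F:arc} If $Z\subseteq\Sigma$ is a closed connected subpolyhedron, then any two ends in the closure of $Z$ are joined by a properly embedded line in $Z$. This follows from K\"onig's lemma, applied to a spanning tree of $Z$.
\end{enumerate}

\subsection{Hyperbolic graphs and their boundaries}

We write $[x,y]$ for a geodesic of $\G$ and $(x,y)_o$ for the Gromov product, extended as usual to $\G\cup\partial\G$. The boundary is metrisable, and a sequence of vertices or boundary points $x_n$ converges to $\xi\in\partial\G$ exactly when $(x_n,\xi)_o\to\infty$. We fix $\delta$ so large that the following hold; see \cite[Chapter~III.H]{BH} and \cite{Vai}.
\begin{itemize}
\item Geodesic triangles are $\delta$-slim, and $|d(o,[x,y])-(x,y)_o|\le\delta$.
\item If $t\le (x,y)_o$, the points of $[o,x]$ and $[o,y]$ at distance $t$ from $o$ are $\delta$-close.
\item $(x,z)_o\ge\min\{(x,y)_o,(y,z)_o\}-\delta$ for all $x,y,z\in\G\cup\partial\G$.
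\end{itemize}

\section{Unicorn arcs in $\G$}\label{sec:unicorn}

Let $u$ be a grand arc. Let $r$ be a ray that comes from a class containing no end of $u$ and stops at its first point on $u$. The union of $r$ with either half of $u$ is a grand arc that can be pushed off $u$. We call this a \textit{surgery of $u$ along $r$}. Since there are at least three classes, every grand arc admits a surgery, and we may choose which of its ends is discarded.

For vertices $x,y$, let $\U(x,y)$ consist of $x$, $y$ and all \textit{unicorn arcs}: the grand arcs formed by a ray of $x$ and a ray of $y$ that meet only at their common initial point. These were introduced in \cite{HPW} and adapted to infinite type in \cite{FGM}. The next statement follows from \cite[Lemma~5.8]{BNV} and the criterion quoted below. We include a proof for completeness.

\begin{prop}\label{prop:unicorn}
There is $R$ such that every geodesic $[x,y]$ lies in the $R$-neighbourhood of $\U(x,y)$.
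\end{prop}

\begin{proof}
We use the Masur--Schleimer criterion, in the form of \cite[Proposition~3.1]{Bow}. Suppose that a connected graph has connected subgraphs $A(x,y)\ni x,y$, and that for some $h$ each $A(x,y)$ lies in the $h$-neighbourhood of every $A(x,z)\cup A(z,y)$ and has diameter at most $h$ when $d(x,y)\le1$. Then the Hausdorff distance between $A(x,y)$ and $[x,y]$ is uniformly bounded.

Let $A(x,y)$ be the $1$-neighbourhood of $\U(x,y)$. If $d(x,y)\le 1$, then $\U(x,y)=\{x,y\}$, so $A(x,y)$ is connected and of bounded diameter.

\textit{Connectedness.} Suppose that $x$ crosses $y$. From a crossing, take rays of $x$ and $y$ leading to different classes. They meet finitely often, so their union contains a unicorn arc. By symmetry, it remains to join an arbitrary unicorn arc $u=x(-\infty,s]\cup y[t,\infty)$ to $x$ in $A(x,y)$.

If $x(s,\infty)$ meets $y[t,\infty)$, then turning onto $y$ at the first such point gives a new unicorn arc, which can be pushed off $u$. Repeat this. If the process stops, the last arc can be pushed off $x$. Otherwise $s,t\to\infty$, so $x$ and $y$ terminate at the same end $e$. A surgery gives a grand arc disjoint from $x$ with no end at $e$. It misses $y[t,\infty)$ for large $t$, and hence misses one of our unicorn arcs.

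\textit{Slimness.} Let $u\in\U(x,y)$. Suppose first that $z$ has an end $e$ whose class contains no end of $u$. If $z$ misses $u$, put $u'=z$. Otherwise surger $u$ along the ray of $z$ coming from $e$, keeping a half of $u$ that lies in $x$ or in $y$, and call the result $u'$. In both cases $u'\in\U(x,z)\cup\U(z,y)$ has an end at $e$, and $d(u,u')\le1$.

Suppose instead that $z$ and $u$ join the same two classes. Choose $z'$ disjoint from $z$ with an end $e$ in a third class. The first case gives $u'$ adjacent to $u$ with an end at $e$, say $u'\in\U(x,z')$. Now the first case applies to $u'$ and $z$, so $u'$ is within distance $1$ of $\U(x,z)\cup\{z,z'\}$. Hence $u$ is within distance $3$ of $\U(x,z)$.
\end{proof}

\section{Convergence to a lamination}\label{sec:lam}

\subsection{The coarse Chabauty topology}

For a geodesic or lamination $A$, let $T^1A\subset T^1\Sigma$ be its set of unit tangent vectors. The \textit{coarse Chabauty topology} is generated by the sets $\{A: T^1A\cap O\neq\emptyset\}$ with $O\subseteq T^1\Sigma$ open. It is second countable, and $A_n\CCto L$ means that every lifted leaf of $L$ is a limit of lifted leaves of $A_n$, as in \cite[Definition~5.8]{ABV}. By \ref{F:action}, mapping classes preserve this convergence.

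The limits of sequences $v_n\in T^1A_n$ form a closed set, invariant under the geodesic flow and under reversal. So if $L$ is minimal and $v\in T^1L$ is any one vector, then
\begin{equation}\label{eq:one}
A_n\CCto L\iff \operatorname{dist}(v,T^1A_n)\to0 .
\end{equation}
In particular, to prove that $A_n\CCto L$ it suffices to show that along every subsequence, the sets $T^1A_n$ accumulate at some vector of $T^1L$.

A \textit{limit geodesic} of $(A_n)$ is a geodesic tangent to an accumulation point of vectors $v_n\in T^1A_n$. Crossing is an open condition, so for grand arcs $x_n,y_n$:
\begin{equation}\label{eq:open}
\text{if $x_n\CCto L$ and $d(x_n,y_n)\le1$, then no limit geodesic of $(y_n)$ crosses $L$.}
\end{equation}

\subsection{Grand ending laminations}

\begin{lem}\label{lem:leaves}
Let $L\in\GEL$.
\begin{enumerate}
\item No leaf of $L$ is closed or proper, and each lift of a leaf is a limit of other lifts of that leaf.
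\item At most two lifted leaves of $L$ share any ideal endpoint.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If a leaf $l$ is closed or proper, then $L=l$. The complement of an open tubular neighbourhood of $l$ has at most two components, so the closure of one of them meets two classes. By \ref{F:arc}, some grand arc misses $L$, a contradiction. If a lift of $l$ were not a limit of other lifts, then $l$ would be an isolated leaf. Minimality would give $L=l$, and $l$ would be closed or proper.

(2) Suppose that three lifted leaves end at $\xi$, and let the middle one $\tilde l$ be a lift of $l$. By (1) it is a limit of other lifts of $l$. These are eventually trapped between the outer two leaves, so they end at $\xi$. The lifts of $l$ ending at $\xi$ form at most two orbits under the stabiliser of $\xi$ in $\pi_1(\Sigma)$. This group is trivial or cyclic, and such an orbit can accumulate only on the axis of a hyperbolic generator. So $l$ is closed, contradicting (1).
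\end{proof}

By (1), the constant sequence $o$ does not converge to $L$. The next lemma is the only place where the proof of Theorem~\ref{thm:main} uses separation.

\begin{lem}\label{lem:criterion}
Let $L\in\SEL$. A sequence of grand arcs $(x_n)$ satisfies $x_n\CCto L$ if and only if none of its limit geodesics crosses $L$.
\end{lem}

\begin{proof}
One direction is \eqref{eq:open} with $y_n=x_n$. For the other, take any subsequence. Passing to a further one, we may assume that the arcs join the same two classes and that their closures converge in the Hausdorff topology of $\hS$. The limit is a continuum meeting both classes, so it contains a point of $L$. Some limit geodesic of the subsequence passes through this point. As it does not cross $L$, it is a leaf of $L$. Now apply \eqref{eq:one}.
\end{proof}

\begin{lem}\label{lem:bounded}
Let $x_n,y_n$ be grand arcs with $x_n\CCto L\in\SEL$. If $d(x_n,y_n)$ is bounded, then $y_n\CCto L$. Moreover, $d(o,x_n)\to\infty$.
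\end{lem}

\begin{proof}
For the bound $1$, combine \eqref{eq:open} with Lemma~\ref{lem:criterion}. The general case follows by induction on the bound. If $(x_n)$ had a bounded subsequence, the constant sequence $o$ would converge to $L$.
\end{proof}

\subsection{Broken arcs}

A \textit{broken arc} is a grand arc made of at most three geodesic \textit{pieces}. Coarse Chabauty convergence and limit geodesics of broken arcs refer to their geodesic representatives.

\begin{lem}\label{lem:broken}
Let $L\in\GEL$, and let $(u_n)$ be a sequence of broken arcs.
\begin{enumerate}
\item If a limit geodesic of $(u_n)$ crosses $L$, then along a subsequence there are segments, each in a piece of $u_n$, converging to a segment that crosses $L$.
\item If $u_n\CCto L$, then along a subsequence there are complete geodesics $g_n$, each containing a piece of $u_n$, with $g_n\CCto L$.
\end{enumerate}
\end{lem}

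\begin{proof}
Suppose that lifts of the geodesic representatives converge to an oriented geodesic $g$ of $\mathbb H^2$. The corresponding lifts of the broken arcs are polygonal paths with the same ideal endpoints as these lifts. After passing to a subsequence, they all have $k$ sides, and their vertices converge to points $p_0,\dots,p_k$ of the closed disk. Here $g$ runs from $p_0$ to $p_k$. Whenever $p_{i-1}\ne p_i$, the $i$th sides converge to the geodesic segment, ray or line from $p_{i-1}$ to $p_i$.

(1) Take $g$ crossing a lifted leaf. By Lemma~\ref{lem:leaves}, it crosses infinitely many lifted leaves, and only finitely many of them pass through or end at some $p_i$. Any other one separates $p_0$ from $p_k$. It therefore separates some $p_{i-1}$ from $p_i$, and crosses the limit of the $i$th sides.

(2) Take $g$ to be a lift of a leaf $l$. Since $l$ is not proper, we can orient it so that the tangent vectors of its forward ray accumulate, as time tends to infinity, at some $v\in T^1L$. Let $i\geq 1$ be least with $p_i=p_k$. The $i$th sides converge to a ray or line asymptotic to the forward ray of $g$. Hence the tangent vectors of the $i$th pieces accumulate at $v$, and \eqref{eq:one} applies.
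\end{proof}

\begin{lem}\label{lem:exist}
For each $L\in\SEL$ there are broken arcs $b_n\CCto L$, each of whose pieces lies in $o$ or in a leaf of $L$.
\end{lem}

\begin{proof}
The arc $o$ crosses $L$, so it crosses any given leaf $l$. Exhaust $l$ by compact segments $\sigma_1\subset\sigma_2\subset\cdots$ meeting $o$. Form $b_n$ by replacing the part of $o$ between its first and last points on $\sigma_n$ with the subsegment of $\sigma_n$ joining them. This is a broken arc, and none of its pieces crosses $\sigma_n$.

A segment that crosses $L$ crosses the dense leaf $l$, and so crosses some $\sigma_m$. All nearby segments cross $\sigma_m$ as well, so they do not lie in pieces of $b_n$ for $n\ge m$. By Lemma~\ref{lem:broken}(1), no limit geodesic of $(b_n)$ crosses $L$. Apply Lemma~\ref{lem:criterion}.
\end{proof}

\section{Separating laminations and the Gromov boundary}\label{sec:boundary}

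We now prove Theorem~\ref{thm:main}. We first transfer Lemma~\ref{lem:broken} to geodesics of $\G$.

\begin{lem}\label{lem:convex}
Let $L\in\SEL$, and let $w_n$ be a vertex of $[x_n,y_n]$.
\begin{enumerate}
\item If $x_n\CCto L$ and $y_n\CCto L$, then $w_n\CCto L$.
\item If $x_n=o$ for all $n$ and $w_n\CCto L$, then $y_n\CCto L$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:unicorn} and Lemma~\ref{lem:bounded}, we may replace $w_n$ by an element of $\U(x_n,y_n)$. This is a broken arc with pieces in $x_n$ and $y_n$.

(1) No limit geodesic of $(x_n)$ or $(y_n)$ crosses $L$. By Lemma~\ref{lem:broken}(1) the same holds for $(w_n)$, and Lemma~\ref{lem:criterion} applies.

(2) By Lemma~\ref{lem:broken}(2), every subsequence has a further subsequence along which $o\CCto L$ or $y_n\CCto L$. The first alternative is impossible.
\end{proof}

\begin{prop}\label{prop:F}
For each $L\in\SEL$ there is a unique point $F(L)\in\partial\G$ such that, for all sequences of grand arcs,
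\[
x_n\CCto L\iff x_n\to F(L).
\]
\end{prop}

\begin{proof}
Suppose that $x_n\CCto L$ and $y_n\CCto L$, and let $w_n$ be a vertex of $[x_n,y_n]$ closest to $o$. Then $w_n\CCto L$ by Lemma~\ref{lem:convex}(1), so $d(o,w_n)\to\infty$ by Lemma~\ref{lem:bounded}. Hence $(x_n,y_n)_o\to\infty$. This applies equally to $(x_{i_n})$ and $(y_{j_n})$ for any $i_n,j_n\to\infty$. Thus all sequences converging to $L$ converge to one and the same boundary point. Such sequences exist by Lemma~\ref{lem:exist}, and we call this point $F(L)$.

Conversely, let $x_n\to F(L)$, and choose grand arcs $z_n\CCto L$. Then $t_n=\lfloor(x_n,z_n)_o\rfloor\to\infty$. The vertices $w_n\in[o,x_n]$ and $w_n'\in[o,z_n]$ at distance $t_n$ from $o$ are $\delta$-close. Choose $m_n\to\infty$ so slowly that $d(o,z_{m_n})<t_n-\delta$ for large $n$. Then $w_n'$ is not within $\delta$ of $[o,z_{m_n}]$, so it is within $\delta$ of $[z_{m_n},z_n]$. Lemmas~\ref{lem:convex}(1) and~\ref{lem:bounded} give $w_n\CCto L$, and Lemma~\ref{lem:convex}(2) gives $x_n\CCto L$.
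\end{proof}

\begin{prop}\label{prop:embedding}
The map $F\colon\SEL\to\partial\G$ is an equivariant topological embedding.
\end{prop}

\begin{proof}
Let $L_n,L\in\SEL$. Fix $v\in T^1L$, and let $v_n\in T^1L_n$ be closest to $v$. Apply Lemma~\ref{lem:exist} and Proposition~\ref{prop:F} to $L_n$ to get a broken arc $x_n$, with pieces in $o$ and in leaves of $L_n$, such that
\[
\operatorname{dist}(v_n,T^1x_n)<1/n\qquad\text{and}\qquad (x_n,F(L_n))_o>n,
\]
where $T^1x_n$ refers to the geodesic representative. We claim that
\[
L_n\CCto L\iff x_n\CCto L\iff x_n\to F(L)\iff F(L_n)\to F(L).
\]
The second equivalence is Proposition~\ref{prop:F}. The third follows from the choice of $x_n$, as does the forward direction of the first, by \eqref{eq:one}. If $x_n\CCto L$, then by Lemma~\ref{lem:broken}(2) every subsequence has a further subsequence along which $o\CCto L$ or $L_n\CCto L$. The first alternative is impossible, so $L_n\CCto L$. This proves the claim.

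If $F(L')=F(L)$, the claim for the constant sequence $L'$ gives $L\subseteq L'$, so $L=L'$ by minimality. Thus $F$ is injective. Both spaces are first countable, so the claim shows that $F$ is an embedding.

Finally, let $\varphi\in\MCG$ and take grand arcs $z_n\CCto L$. Then $\varphi(z_n)\CCto\varphi(L)$ and $\varphi(z_n)\to\varphi(F(L))$. Hence $F(\varphi(L))=\varphi(F(L))$.
\end{proof}

\subsection{Density of the image}\label{sec:density}

Let $W\subset\Sigma$ be a connected finite-type subsurface with closed geodesic boundary. Take it so large that it carries a pseudo-Anosov map and no complementary component has ends in two classes. The stable and unstable laminations $\Lambda^\pm$ of this map are distinct, compact and minimal, and each component of $W\setminus\Lambda^\pm$ contains at most one boundary curve or cusp. So $\Lambda^\pm\in\SEL$, and the image of $F$ has at least two points.

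\begin{lem}\label{lem:cobounded}
Every vertex of $\G$ lies within a uniformly bounded distance of the orbit $\MCG\cdot o$.
\end{lem}

\begin{proof}
Fix rays $r_1,r_2,r_3$ leading to three different classes. Any grand arc avoids one of these classes, so a surgery replaces one of its tails by a tail of some $r_i$. A second surgery replaces its other tail by a tail of some $r_j$ with $j\ne i$. Thus every vertex is within distance $2$ of an arc that agrees with some $r_i\cup r_j$ outside a compact set.

Consider two such arcs with the same $\{i,j\}$. Take a compact connected subsurface that separates their two ends and outside which they agree. Enlarge it by a neighbourhood of the finitely many compact excursions that they make from it. The arcs now meet it in single segments with the same endpoints, and these lie on two different boundary curves. By the classification of surfaces, a homeomorphism of the subsurface fixing the boundary carries one segment to the other. So these arcs fall into at most three orbits. Since $\G$ is connected, the lemma follows.
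\end{proof}

\begin{prop}\label{prop:dense}
The set $F(\SEL)$ is dense in $\partial\G$.
\end{prop}

\begin{proof}
Let $\zeta\in\partial\G$, and let $\xi\ne\eta$ lie in the image of $F$. By Lemma~\ref{lem:cobounded}, there are mapping classes $g_n$ with $g_no\to\zeta$. We have
\[
\min\{(\xi,g_n^{-1}o)_o,\ (\eta,g_n^{-1}o)_o\}\le(\xi,\eta)_o+\delta<\infty .
\]
After passing to a subsequence and possibly exchanging $\xi$ and $\eta$, the products $(\xi,g_n^{-1}o)_o$ are bounded. Up to a bounded error, $(g_n\xi,g_no)_o$ equals $d(o,g_no)-(\xi,g_n^{-1}o)_o$, which tends to infinity. Hence $g_n\xi\to\zeta$, and each $g_n\xi$ lies in the image by equivariance.
\end{proof}

Propositions~\ref{prop:F}, \ref{prop:embedding} and~\ref{prop:dense} prove Theorem~\ref{thm:main}.

\appendix
\section{Notes on non-separating laminations}\label{sec:appendix}

This appendix proves Theorem~\ref{thm:sharp}. A lamination can meet every grand arc and yet miss two arcs that run from different classes to a common non-maximal end. We show that non-maximal ends are the only source of difficulty, that a failure of separation rules out any embedding, and that it does occur.

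\subsection{When separation is automatic}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $L\in\GEL$ accumulate on no non-maximal end. Suppose that a continuum $C\subset\hS\setminus L$ meets a class $E$ and some other class. Triangulate $\Sigma$ so finely that no triangle meets both $L$ and $C$, and let $Z$ be the union of the triangles missing $L$. Then $C\subseteq Z\cup E(\Sigma)$. By \ref{F:arc}, the closure of a component of $Z$ meets at most one class. By hypothesis, each non-maximal end has a neighbourhood whose intersection with $\Sigma$ lies in a single component of $Z$.

Choose a compact set $K\subset\Sigma$ and a clopen subset $V$ of $\hS\setminus K$ that contains $E$ and misses the other classes. Colour a component of $Z$ black if it lies in $V$ or its closure meets $E$, and white otherwise. Colour the ends in $E$ black and the other maximal ends white. Give each non-maximal end the colour of the component surrounding it.

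The colouring is locally constant at points of $Z$ and at non-maximal ends. Only finitely many components meet $K$. So a component that comes close enough to a maximal end $e$ either has $e$ in its closure or misses $K$, and in both cases it has the colour of $e$. The colouring is therefore locally constant on $Z\cup E(\Sigma)$. But it takes both values on $C$, a contradiction.

For the last assertion, recall that a simple geodesic entering a small cusp neighbourhood runs straight out of the cusp. A leaf thus meets this neighbourhood in at most two rays, and by Lemma~\ref{lem:leaves}(1) it cannot meet it at all. So no $L\in\GEL$ accumulates on a puncture.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Let $F'$ be an equivariant continuous injection whose domain contains $\SEL$ and some $L\in\GEL\setminus\SEL$. Let $C\subset\hS\setminus L$ be a continuum meeting two classes. Choose a closed connected subsurface $N$, disjoint from $C$, with $L$ in its interior. We write $T_c$ for the Dehn twist about $c$.

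\textit{Step 1: there is a grand arc $y$ with $d(y,T_c^ky)\le2$ for all $k$ and all simple closed curves $c\subset N$.} Pick two ends in different classes. For each of them that is not in the closure of $N$, attach to $N$ a ray leading to that end and meeting $N$ only at its initial point. If two rays are attached, they are disjoint, since otherwise they would contain a grand arc missing $L$. By \ref{F:arc}, the resulting set contains a grand arc $y$, and $y\cap N$ is connected.

Given $c$, choose a compact subarc $y_0\subseteq y\cap N$ containing $y\cap c$. The component of the open set $\hS\setminus(c\cup y_0)$ containing $C$ meets two classes, so it contains a grand arc $x$. We may choose $x$ to meet the two rays of $y\setminus y_0$ finitely often. Label each intersection point by the class to which its ray leads, and label the ends of $x$ by their classes. Two consecutive labels along $x$ differ. The part of $x$ between them, continued outwards along the rays where necessary, is a grand arc that misses $c$ and can be pushed off $y$. It is fixed by $T_c$, which gives the bound.

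\textit{Step 2: there are simple closed curves in $N$ whose geodesic representatives $c_n$ satisfy $c_n\CCto L$.} This is the usual closing construction. Take transversals $\tau_n$ shrinking to a point of a leaf $l$. By Lemma~\ref{lem:leaves}, $l$ crosses $\tau_n$ infinitely often, so we may take two consecutive return arcs of $l$ to $\tau_n$. If one of them has its ends on opposite sides of $\tau_n$, close it up along $\tau_n$. Otherwise, one has both ends on one side and the other has both ends on the other side, and we join their endpoints in order by two disjoint paths near $\tau_n$. The resulting simple closed curve consists of leaf segments of length bounded below, joined by jumps whose size in $T^1\Sigma$ tends to $0$. Its geodesic representative therefore shadows these segments ever more closely, and \eqref{eq:one} applies.

\textit{Step 3: the contradiction.} Take $W$ and $\Lambda^\pm$ as in Section~\ref{sec:density}, with the interior of $W$ meeting $L$. For large $n$ the geodesic $c_n$ meets the interior of $W$, so it crosses both $\Lambda^+$ and $\Lambda^-$. High powers of $T_{c_n}$ wrap the crossing leaves around $c_n$, so $T_{c_n}^k\Lambda^\pm\CCto c_n$ as $k\to\infty$. By \eqref{eq:one}, there are powers $g_n=T_{c_n}^{k_n}$ with $g_n\Lambda^\pm\CCto L$.

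Put $\xi^\pm=F'(\Lambda^\pm)$. Both sequences $g_n\xi^\pm$ converge to $F'(L)$, so $(g_n\xi^+,g_n\xi^-)_y\to\infty$. But $\xi^+\ne\xi^-$, and Step 1 gives
\[
(g_n\xi^+,g_n\xi^-)_y\le(\xi^+,\xi^-)_y+d(y,g_ny)\le(\xi^+,\xi^-)_y+2<\infty.\qedhere
\]
\end{proof}

\subsection{An example}

We straighten an irrational foliation of the torus. Irrational rotations were used to build laminations on infinite-type surfaces, for a different purpose, by Chen and Rasmussen \cite{CR}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
\textit{The surface.} On a flat torus $T$, fix a point $p$ and an irrational direction, called \textit{vertical}. Every vertical half-line is dense, and no vertical line closes up. Take a locally finite triangulation of $T\setminus\{p\}$ by Euclidean triangles. Perturb the vertices so that two of them, $q_1$ and $q_2$, lie on the two opposite vertical half-lines from $p$, and no other pair of vertices lies on a common vertical line. Then no vertical segment in $T\setminus\{p\}$ joins two vertices. Let $q_3$ be a third vertex.

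Replace each triangle by a regular right-angled hyperbolic hexagon, glued to its neighbours along three alternate sides, which we still call edges. This gives a surface $S$ with one end $p$ and a closed geodesic boundary curve for each vertex. To each boundary curve attach a Nielsen-convex surface with one boundary component, as follows:
\begin{itemize}
\item at $q_1$, a once-punctured one-holed torus $\Sigma_1$;
\item at $q_2$, a disk minus a Cantor set, $\Sigma_2$;
\item at $q_3$, a surface $\Sigma_3$ whose ends form a convergent sequence with its limit, all accumulated by genus;
\item at every other vertex, a one-holed torus.
\end{itemize}
The result $\Sigma$ is complete and Nielsen-convex. The end $p$ is isolated and accumulated by genus, like the isolated ends of $\Sigma_3$, so it is not maximal. There are three classes: the puncture, the Cantor set, and the limit end of $\Sigma_3$.

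\textit{The lamination.} The universal cover of $S$ is quasi-isometric to the trivalent tree dual to its hexagons. So complete geodesics in $S$ correspond to bi-infinite non-backtracking \textit{itineraries} of edges. Geodesics converge exactly when their itineraries, suitably based, agree on longer and longer words.

Call a vertical line \textit{regular} if it misses $p$ and all vertices. Its itinerary determines a \textit{regular geodesic} in $S$. Regular lines are simple and disjoint, so no two lifts of regular geodesics cross. The closure of their union is therefore a lamination $L\subset S$.

\textit{$L$ is minimal.} Let $l$ be a leaf, and choose a crossing of $l$ with an edge. It is a limit of crossings of regular geodesics $l_n$ with that edge. The corresponding regular lines cross the Euclidean edge at points $t_n$, and we may assume that $t_n\to t\neq p$. One of the two vertical half-lines from $t$ misses $p$; call it $\rho$.

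Let $w$ be a finite word in the itinerary of a regular line. It is read by an open family of vertical segments. Since $\rho$ is dense, a compact initial part $\rho_0$ of $\rho$ contains one of these. For large $n$, so does the translate of $\rho_0$ starting at $t_n$. These translates stay in a compact subset of $T\setminus\{p\}$, so they cross edges a bounded number of times. Thus $w$ or its reverse appears in the itinerary of $l_n$ a bounded number of steps from the chosen crossing, and hence appears in the itinerary of $l$. So the closure of $l$ contains every regular geodesic, and $L$ is minimal. In particular $L$ misses $\partial S$.

\textit{$L$ meets every grand arc.} By \ref{F:straight}, it suffices to show that $L$ crosses every geodesic grand arc. Such an arc contains a segment $\gamma\subset S$ joining two different boundary curves. The hexagons met by a lift of $\gamma$ correspond to a finite strip of Euclidean triangles. The two boundary lines joined by this lift correspond to two vertices of the strip. The shortest path between them in the strip begins with a segment joining two vertices, which is not vertical. A lifted regular line crossing this segment meets the shortest path only once, since the strip is $\mathrm{CAT}(0)$. So it separates the two vertices. The corresponding lifted leaf separates the two boundary lines, and therefore crosses the lift of $\gamma$.

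\textit{$L$ is not separating.} For $i=1,2$, the vertical segment from $q_i$ to $p$ misses all other vertices and all regular lines. A geodesic ray $\alpha_i$ from $\partial\Sigma_i$ with the same itinerary converges to the end $p$ and crosses no regular geodesic. So it does not cross $L$, and since it starts outside $L$, it is disjoint from $L$. Taking closures in $\hS$, the set
\[
\overline{\Sigma_1}\cup\alpha_1\cup\{p\}\cup\alpha_2\cup\overline{\Sigma_2}
\]
is a continuum in $\hS\setminus L$ that meets two classes.
\end{proof}

\end{document}
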